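\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DP}{\negthinspace:\negthinspace}
\numberwithin{equation}{section}

\begin{document}

\title{On the tame degrees of strongly primary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geroldinger and Roitman proved that the local tame degree $\mathsf t(u)$ of an atom $u$ in a strongly primary domain is finite. We show that $\mathsf t(u)\le 2\omega(u)$ in every one-dimensional local Mori domain whose residue field has more than two elements, and that equality occurs for every value $\omega(u)\ge2$. For the residue field $\mathbb F_2$ this inequality fails, and we obtain $\mathsf t(u)\le2\omega(u)+2$. For general strongly primary domains we prove the same bounds with one additional term, and we show that this term cannot be dropped. Nevertheless, in every strongly primary domain that is not globally tame, all non-zero elements of some power of the maximal ideal are products of at most $2\omega(u)+1$ atoms.
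\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be an atom of an atomic domain $R$. Two invariants measure how far $u$ is from being prime. If $u$ divides a product of atoms, then it divides a subproduct having at most $\omega(u)$ factors. The local tame degree $\mathsf t(u)$ also takes into account how many atoms are needed to rewrite such a subproduct so that $u$ appears. Thus $\omega(u)\le\mathsf t(u)$ unless $u$ is prime. In a one-dimensional local domain $(R,M)$ the first invariant has a simple algebraic meaning: it is the index of nilpotency of $M/uR$ (Lemma \ref{omega}). The second one is much less accessible. Whether it is finite in all one-dimensional local Mori domains was asked in \cite[Problem 38]{CFFG}, after partial results in \cite{Ha,GHL}. Geroldinger and Roitman \cite[Theorems 3.8 and 3.9]{GR} proved its finiteness for all strongly primary domains. They also showed that such a domain fails to be globally tame precisely when $\Lambda(R)$, the supremum of the shortest factorization lengths, is finite.

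Explicit bounds are known in more special situations. For finitely primary monoids there are bounds in terms of the exponent, hence of the conductor \cite[Theorem 3.1.5]{GHK}. The global invariants of an atomic monoid satisfy $\mathsf t(H)\le\omega(H)^2$ \cite[Proposition 3.5]{GK}, which gives no information unless $H$ is globally tame. For the monoids of ideals of quadratic orders, the catenary degrees were determined in \cite{BGR}. For monoids, $\mathsf t(u)$ cannot be bounded in terms of $\omega(u)$: in the numerical monoid generated by $2$ and $2m+1$ we have $\omega(2)=2$ and $\mathsf t(2)=2m+1$.

In this paper we show that domains behave differently. If $(R,M)$ is a one-dimensional local Mori domain with $|R/M|>2$, then every atom $u$ satisfies
\[
\mathsf t(u)\le2\omega(u),\qquad\text{and either}\quad \Lambda(R)\le2\omega(u)-1\quad\text{or}\quad\Lambda(R)=\infty .
\]
Both bounds are attained for every value $\omega(u)\ge2$ (Theorem \ref{sharp}). For $|R/M|=2$ they hold after adding $2$, and some correction is necessary (Example \ref{two}). Our main result, Theorem \ref{main}, covers all strongly primary domains. In this generality a further term, read off from the complete integral closure, enters the bounds. It is unavoidable (Example \ref{cheese}), but it is not needed for the shortest factorizations of elements in a high power of $M$. For the global invariants we obtain $\mathsf t(R)=\omega(R)$ unless $R$ is factorial (Proposition \ref{global}).

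Our starting point is an idea from the proof of \cite[Theorem 3.7]{GR}. There, under the assumption that the conductor vanishes, a power $c^{2n}$ is split into the factors $c^n(1-y)$ and $c^n/(1-y)$ for a carefully chosen $y$. We turn this into a descent which applies to any decomposition of any element into two factors, and we continue it by means of valuations when it comes to a halt.

\section{Background on tame degrees and primary domains}

Our notation follows \cite{GHK,GR}. In particular, $[a,b]$ is a discrete interval, and local rings need not be noetherian. Let $R$ be a domain with quotient field $K$. We set $R^\bullet=R\setminus\{0\}$ and $(R\DP E)=\{z\in K\mid zE\subseteq R\}$ for $E\subseteq K$, and $\widehat R$ is the complete integral closure of $R$. The domain $R$ is \emph{Mori} if and only if every non-zero ideal $\mathfrak a$ has a finite subset $E$ with $(R\DP E)=(R\DP\mathfrak a)$ \cite[Section 2.1]{GHK}. A local domain $(R,M)$ which is not a field is \emph{strongly primary} if every non-zero principal ideal contains a power of $M$. One-dimensional local Mori domains have this property, and strongly primary domains are one-dimensional and atomic \cite[Section 2]{GR}.

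\smallskip\noindent
\textbf{Arithmetic.} Let $R$ be atomic. We write $\mathsf L(a)$ for the set of lengths of $a\in R^\bullet$ and $\mathsf c(R)$ for the catenary degree. For $S\subseteq R$ we set $\Lambda(S)=\sup\{\min\mathsf L(a)\mid 0\ne a\in S\}$. Let $u$ be an atom. A product $v_1\cdots v_m$ of $m\ge2$ atoms is called \emph{$u$-minimal} if $u$ divides it but divides no proper subproduct. If $u$ is prime, then $\omega(u)=1$ and $\mathsf t(u)=0$. Otherwise
\begin{equation}\label{tdef}
\omega(u)=\sup m\quad\text{and}\quad
\mathsf t(u)=\sup\max\{m,\ 1+\min\mathsf L(u^{-1}v_1\cdots v_m)\},
\end{equation}
where both suprema range over the $u$-minimal products (see \cite[Section 2]{GGT}). The suprema of $\omega(u)$ and $\mathsf t(u)$ over all atoms are $\omega(R)$ and $\mathsf t(R)$. The domain is \emph{locally tame} if all $\mathsf t(u)$ are finite, and \emph{globally tame} if $\mathsf t(R)$ is finite. We use the following part of \cite[Theorem 3.8(b)]{GR}.

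\begin{theorem}[Geroldinger and Roitman]\label{GRthm}
For a strongly primary domain $R$ the following conditions are equivalent.
\begin{enumerate}
\item $R$ is globally tame.
\item Some non-zero element of $R$ is divisible by every atom.
\item $\Lambda(R)=\infty$.
\item $(R\DP\widehat R)\ne(0)$ and $\widehat R$ is a valuation domain.
\item $(R\DP\widehat R)\ne(0)$ and $\widehat R$ is a valuation domain of rank one.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{omega}
Let $(R,M)$ be a one-dimensional local atomic domain and $u$ an atom. Then $\omega(u)=\inf\{n\in\N\mid M^n\subseteq uR\}$. In particular, $\sup\mathsf L(x)\le\omega(u)-1$ for all $x\in R\setminus uR$.
\end{lemma}

\begin{proof}
If $M^n\subseteq uR$, then $u$ divides every product of $n$ non-units, whence $\omega(u)\le n$. Conversely, let $\omega(u)=n<\infty$. Then the ideal $I=uR$ is $n$-absorbing: if a product of $n+1$ elements lies in $I$, then so does the product of some $n$ of them. Choi and Walker \cite{CW} proved that every $n$-absorbing ideal of a commutative ring satisfies $(\sqrt I)^n\subseteq I$. Here $\sqrt I=M$.
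\end{proof}

This lemma already determines the global tame degree. It also shows that \cite[Theorem 3.9]{GR} has a converse.

\begin{proposition}\label{global}
Let $(R,M)$ be a one-dimensional local atomic domain which is not a discrete valuation domain. Then $\mathsf t(R)=\omega(R)$. If $\mathsf t(u)<\infty$ for some atom $u$, then $R$ is strongly primary.
\end{proposition}

\begin{proof}
Since $M$ is not principal, no atom is prime, whence $\omega(u)\le\mathsf t(u)$ for all atoms $u$. If $v_1\cdots v_m=ub$ is $u$-minimal, then $v_1\nmid b$, because $u\nmid v_2\cdots v_m$. Thus $1+\min\mathsf L(b)\le\omega(v_1)$ by Lemma \ref{omega}, and \eqref{tdef} gives $\mathsf t(R)\le\omega(R)$. If $\mathsf t(u)<\infty$, then $uR$ contains a power of $M$. The last assertion follows, since every non-zero element divides a power of $u$.
\end{proof}

\noindent
\textbf{The complete integral closure.} We distinguish two kinds of strongly primary domains.

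\begin{definition}
A strongly primary domain $R$ has \emph{property} (V) if $(R\DP\widehat R)=(0)$ or $\widehat R$ is an intersection of finitely many valuation overrings of rank one. If $R$ does not have property (V) and $u$ is an atom, then $\gamma(u)$ denotes the least $g\in\N$ such that, in $\widehat R$, the element $u^g$ has two divisors neither of which divides the other.
\end{definition}

If (V) fails, then $\widehat R$ is not a valuation domain by Theorem \ref{GRthm}. Since every non-zero element of $\widehat R$ divides a power of $u$, it follows that $\gamma(u)$ is well defined.

\begin{lemma}\label{V}
A strongly primary domain which is Mori or globally tame has property {\rm(V)}.
\end{lemma}

\begin{proof}
For globally tame domains see Theorem \ref{GRthm}. If $R$ is Mori and $(R\DP\widehat R)\ne(0)$, then $\widehat R$ is Krull \cite[Theorem 2.3.5]{GHK}. Its height-one primes all contain a given non-zero non-unit of $R$, so there are only finitely many of them.
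\end{proof}

\section{On the local tame degrees of strongly primary domains}

Throughout this section, $(R,M)$ is a strongly primary domain with quotient field $K$, $T=\widehat R$, and $u$ is an atom of $R$. We set
\[
(h,\delta)=(1,0)\ \text{ if } |R/M|>2,\qquad (h,\delta)=(2,2)\ \text{ if }|R/M|=2,
\]
so that $\delta=2h-2$. Since $K=R[1/u]$ and $\bigcap_j u^jR=(0)$, we may define
\[
\nu(z)=\max\{j\in\Z\mid z\in u^jR\}\quad\text{for }z\in K^\times,\qquad\nu(0)=\infty .
\]
Then $\nu(uz)=\nu(z)+1$ and $\nu(zz')\ge\nu(z)+\nu(z')$. Moreover, $\nu(z+z')\ge\min\{\nu(z),\nu(z')\}$, with equality if $\nu(z)\ne\nu(z')$. Let
\[
\mathfrak N=\{y\in K\mid y^j\in M\text{ for all sufficiently large }j\}.
\]
This set is closed under taking powers and under multiplication by $R$, and $uT\subseteq\mathfrak N\subseteq T$. For the first inclusion, note that if $a\in R^\bullet$ and $ax^j\in R$ for all $j$, then $(ux)^j\in M$ as soon as $u^j\in aM$. If $y\in\mathfrak N$ and $y^e\in M$ with $e\ge2$, then
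\begin{equation}\label{geom}
\frac1{1-y}=\frac{1+y+\dots+y^{e-1}}{1-y^e}\quad\text{and}\quad 1-y^e\in R^\times .
\end{equation}
In particular, $1-y\in T^\times$.

Now let $b\in R^\bullet$ be given. For $p\in K^\times$ we always write $q=b/p$, and we define
\[
d(p)=\nu(p)+\nu(q),\qquad C(p)=\{y\in K\mid\nu(py)\ge\nu(p)\text{ and }\nu(qy)\ge\nu(q)\}.
\]
Both are symmetric in $p$ and $q$. We have $d(1)=\nu(b)\ge0$, and $C(p)$ is a fractional ideal containing $R$. Furthermore, $b=u^{d(p)}xx'$ with $x,x'\in R\setminus uR$. Hence Lemma \ref{omega} yields
\begin{equation}\label{length}
\min\mathsf L(b)\le2\omega(u)-2+d(p)\qquad\text{whenever }d(p)\ge0 .
\end{equation}
Thus our task is to find small non-negative values of $d$.

\begin{lemma}\label{descent}
If $u^{h-1}\mathfrak N\not\subseteq C(p)$, then there is an $\varepsilon\in T^\times$ with $d(p)-2h\le d(p\varepsilon)<d(p)$.
\end{lemma}

\begin{proof}
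Let $C=C(p)$, and choose $y\in\mathfrak N$ with $u^{h-1}y\notin C$. All high powers of $y$ lie in $R\subseteq C$. Replacing $y$ by its highest power with the same property, we achieve that $u^{h-1}y^j\in C$ for all $j\ge2$. This is preserved when $y$ is multiplied by $u$, so we may further assume that $u^{h-1}y\notin C$ and $u^hy\in C$. After interchanging $p$ and $q$ if necessary, we have
\[
\nu(qy)=\nu(q)-h,\qquad\nu(py)\ge\nu(p)-h,\qquad\nu(qy^j)>\nu(q)-h\ \text{ for }j\ge2 .
\]
If $h=1$, choose $\mu\in R^\times$ with $1-\mu\in R^\times$. If $h=2$, set $\mu=u$. Let $\lambda\in\{1,\mu\}$. Then $\nu(q\lambda y)=\nu(q)-h+\nu(\lambda)$, and this is smaller than $\nu(q)$ and than $\nu(q\lambda^jy^j)$ for all $j\ge2$. Applying \eqref{geom} to $\lambda y$, we obtain
\[
\nu(q)-h\le\nu\bigl(q/(1-\lambda y)\bigr)<\nu(q).
\]
On the other hand, $\nu(p(1-\lambda y))\ge\nu(p)-h$. Since
\[
p(1-\mu y)-\mu p(1-y)=(1-\mu)p\quad\text{and}\quad1-\mu\in R^\times,
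\]
at least one of the two choices of $\lambda$ gives $\nu(p(1-\lambda y))\le\nu(p)$. For this choice we take $\varepsilon=1-\lambda y$.
\end{proof}

\begin{lemma}\label{gap}
Let $\ell\ge2h$, suppose that $d$ takes no value in $[0,\ell-1]$, and set $G=\{p\in K^\times\mid d(p)\ge0\}$. Then $(R\DP T)\ne(0)$, the set $G$ is a union of cosets of $T^\times$, and each of these cosets contains an element $p$ with
\begin{equation}\label{terminal}
u^hT\subseteq u^{h-1}\mathfrak N\subseteq C(p).
\end{equation}
For such a $p$ and all $z,z'\in T$ with $zz'=u^g$, where $g\in\N_0$, we have
\begin{equation}\label{move}
d(pz)=\nu(pz)+\nu(qz')-g\ge(\nu(p)-h)+(\nu(q)-h)-g\ge\ell-2h-g .
\end{equation}
\end{lemma}

\begin{proof}
In a coset meeting $G$, choose $p\in G$ with $d(p)$ minimal. Then $d(p)\ge\ell\ge2h$, so Lemma \ref{descent} implies \eqref{terminal}, and \eqref{move} follows. The case $g=0$ shows that $pT^\times\subseteq G$. Since $1\in G$, there is such a $p$, and \eqref{terminal} shows that $T$ is a fractional ideal of $R$.
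\end{proof}

\begin{proposition}\label{window}
Suppose that $R$ has property {\rm(V)}. If $d$ takes a negative value, then it takes a value in $[0,2h-1]$.
\end{proposition}

\begin{proof}
We assume that $d$ takes no value in $[0,2h-1]$, apply Lemma \ref{gap} with $\ell=2h$, and show that $G=K^\times$. As the conductor is non-zero, there are pairwise inequivalent real valuations $w_1,\dots,w_s$ of $K$ whose valuation rings intersect in $T$. Since $T[1/u]=K$, we may assume that $w_i(u)=1$ for all $i$. Let $J=\{y\in K\mid w_i(y)>0\text{ for all }i\}$. Then $J\subseteq\mathfrak N$, because $u^jT\subseteq M$ for large $j$.

By the approximation theorem, $K^\times$ is generated by $T^\times$ and the elements $z$ satisfying $0<w_i(z)\le1$ for one index $i$ and $w_j(z)=0$ for all $j\ne i$. We claim that $Gz\subseteq G$ for every such $z$. Since $G$ is invariant under $p\mapsto b/p$, this also gives $Gz^{-1}\subseteq G$, and hence $G=K^\times$.

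We are free to multiply $z$ by a unit of $T$. Thus, if $w_i(z)=1$, we may assume that $w_i(z-u)>1$ and $w_j(z-1)>0$ for $j\ne i$. We set $z'=u/z\in T$. If the claim fails, then $d(pz)<0$ for some $p\in G$ satisfying \eqref{terminal}. Hence equality holds throughout \eqref{move} with $g=1$, that is,
\begin{equation}\label{equal}
d(p)=2h,\qquad\nu(pz)=\nu(p)-h,\qquad\nu(qz')=\nu(q)-h .
\end{equation}

\emph{Case $h=1$.} We have $R+J\subseteq C(p)$ and $z'\notin C(p)$, whence $w_i(z)=1$. So the residues of $(z,z')$ are $(0,1)$ at $w_i$ and $(1,0)$ at every other $w_j$. Choose $\mu\in R^\times$ with $1-\mu\in R^\times$. Then $\varepsilon=z+\mu z'$ is a unit of $T$, and
\[
\varepsilon\equiv\mu+(1-\mu)z,\qquad\varepsilon^{-1}\equiv1+(\mu^{-1}-1)z'\pmod J .
\]
By \eqref{equal} we get $\nu(p\varepsilon)=\nu(p)-1$ and $\nu(q\varepsilon^{-1})=\nu(q)-1$. Thus $d(p\varepsilon)=0$, a contradiction.

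\emph{Case $h=2$.} By \eqref{terminal} and \eqref{equal}, some $x\in\{z,z',z+z'\}$ satisfies both $\nu(px)=\nu(p)-2$ and $\nu(qx)=\nu(q)-2$. Then $y=ux\in\mathfrak N$, and $y^j\in u^2T\subseteq C(p)$ for $j\ge2$. Hence $\nu(p(1-y))=\nu(p)-1$ and, by \eqref{geom}, $\nu(q/(1-y))=\nu(q)-1$. Thus $d(p(1-y))=2$, again a contradiction.
\end{proof}

To treat the remaining domains, let $\Omega$ be the set of all real valuations $w$ of $K$ which are non-negative on $R$ and satisfy $w(u)=1$. Note that $\nu\le w$ for all $w\in\Omega$.

\begin{lemma}\label{spectral}
If $(R\DP T)\ne(0)$, then $T=\{z\in K\mid w(z)\ge0\text{ for all }w\in\Omega\}$.
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ is clear. Let $z$ belong to the right hand side, and let $V\ne K$ be a valuation overring of $R$. Since $V[1/u]=K$, the prime ideal $P=\sqrt{uV}$ has height one, and $V_P$ is the ring of some $w\in\Omega$. Hence $uz^j\in PV_P\subseteq V$ for all $j\in\N$. Therefore all $uz^j$ are integral over $R$ and lie in $T$. As $(R\DP T)\ne(0)$, this implies that $z\in T$.
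\end{proof}

\begin{proposition}\label{general}
Suppose that $R$ does not have property {\rm(V)}.
\begin{enumerate}
\item The function $d$ takes a value in $[0,2h+\gamma(u)-1]$.
\item There is an $N_0\in\N$, independent of $b$, such that $d$ takes the value $0$ whenever $\nu(b)\ge N_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Consider two divisors of $u^{\gamma(u)}$ in $T$ neither of which divides the other. By Lemma \ref{spectral} they cannot both have constant value on $\Omega$. So one of them, say $z$, satisfies $w(z)<w'(z)$ for some $w,w'\in\Omega$, and
\[
d(z^m)\le w'(b)+m\bigl(w(z)-w'(z)\bigr)<0\quad\text{for large }m .
\]
If the assertion were false, then Lemma \ref{gap} with $\ell=2h+\gamma(u)$ would give $Gz\subseteq G$. This is impossible, since $1\in G$.

2. Choose $\alpha\in\N$ with $u^\alpha T\subseteq uR$. For $x,\xi\in K^\times$ we have
\begin{equation}\label{close}
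\nu(x\xi)=\nu(x)\quad\text{if}\quad w(x)-\nu(x)+w(\xi-1)\ge\alpha\ \text{ for all }w\in\Omega,
\end{equation}
because the condition implies that $\nu(x\xi-x)>\nu(x)$ by Lemma \ref{spectral}.

Fix $z\in K^\times$ with $z,z^{-1}\notin T$. Passing to a power, we may assume that each of $z$ and $z^{-1}$ has value at most $-2\alpha-3$ at some member of $\Omega$. Choose $w_0\in\Omega$ such that $w_0(b)\le w(b)+1$ for all $w\in\Omega$. Replacing $z$ by $z^{-1}$ if necessary, we obtain
\[
w_0(z)\ge0\quad\text{and}\quad w_1(z)\le-2\alpha-3\quad\text{for some }w_1\in\Omega .
\]
Only two elements $z$ occur as $b$ varies, so it suffices to find $N_0$ in terms of $z$. We set
\[
\eta=\frac{z+u^{-\alpha-1}}{z+u^{-\alpha-2}}\in K^\times,\qquad\kappa=-\nu(z)-\nu(z^{-1})>0 .
\]
For $w\in\Omega$ and $k\in\N_0$ we have
\begin{equation}\label{eta}
\begin{aligned}
w(\eta^k-1)&\ge\alpha&&\text{if }w(z)\le-2\alpha-2,\\
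w((u/\eta)^k-1)&\ge\alpha&&\text{if }w(z)\ge-1 .
\end{aligned}
\end{equation}
Indeed, this is immediate for $k=1$, and the elements $\xi$ with $w(\xi-1)\ge\alpha$ form a group. Choose $L\in\N$ such that $\nu(\eta^k-1)\ge-L$ and $\nu((u/\eta)^k-1)\ge-L$ for all $k\in[0,\kappa-1]$, and suppose that $\nu(b)\ge N_0=(L+\alpha+1)\kappa$.

We have $d(z^{m+1})\ge d(z^m)-\kappa$, and $d(z^m)\le w_1(z^m)+w_0(bz^{-m})$ tends to $-\infty$. Hence there is an $m\in\N_0$ with $k=d(z^m)\in[0,\kappa-1]$. From $\nu(b)=d(1)<(m+1)\kappa$ we get $m\ge L+\alpha+1$. Let $p=z^m$. For $w\in\Omega$ we have
\[
\begin{aligned}
w(p)-\nu(p)&\ge w(p)-w_1(p)\ge m&&\text{if }w(z)>-2\alpha-2,\\
w(q)-\nu(q)&\ge w(q)-w_0(q)\ge m-1&&\text{if }w(z)<-1 .
\end{aligned}
\]
Together with \eqref{eta} and $\nu\le w$, this shows that \eqref{close} applies to $(x,\xi)=(p,\eta^k)$ and to $(x,\xi)=(q,(u/\eta)^k)$. Thus $\nu(p\eta^k)=\nu(p)$ and $\nu(q\eta^{-k})=\nu(q)-k$, whence $d(p\eta^k)=0$.
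\end{proof}

\begin{theorem}\label{main}
Let $(R,M)$ be a strongly primary domain and $u$ an atom of $R$. Let $\delta=0$ if $|R/M|>2$, and $\delta=2$ otherwise.
\begin{enumerate}
\item[(a)] Suppose that $R$ has property {\rm(V)}, which is the case if $R$ is Mori or globally tame. Then
\[
\mathsf t(u)\le2\omega(u)+\delta .
\]
If $R$ is not globally tame, then $\Lambda(R)\le2\omega(u)+\delta-1$.
\item[(b)] If $R$ does not have property {\rm(V)}, then
\[
\mathsf t(u)\le2\omega(u)+\delta+\gamma(u)\quad\text{and}\quad\Lambda(R)\le2\omega(u)+\delta+\gamma(u)-1 .
\]
\item[(c)] If $R$ is not globally tame, then $\Lambda(M^N)\le2\omega(u)+\delta-1$ for some $N\in\N$, whether or not {\rm(V)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For the two special cases see Lemma \ref{V}. Let $b\in R^\bullet$, and suppose that there is an atom $v$, not associated to $u$, with $v\nmid b$. Then $\nu(v)=0$ and $\nu(b/v)<0$, whence $d(v)<0$. By Proposition \ref{window} and \eqref{length},
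\begin{equation}\label{short}
\min\mathsf L(b)\le2\omega(u)-2+(2h-1)=2\omega(u)+\delta-1 .
\end{equation}
If $v_1\cdots v_m=ub$ is a $u$-minimal product, then we may take $v=v_1$. Since $m\le\omega(u)$, the bound for $\mathsf t(u)$ follows from \eqref{tdef}.

Suppose that $R$ is not globally tame, and let $b\in R^\bullet$. If $u\nmid b$, then $\min\mathsf L(b)<\omega(u)$. If $u\mid b$, then Theorem \ref{GRthm} provides an atom $v$ as above, and \eqref{short} holds.

(b) The bound for $\Lambda(R)$ follows from Proposition \ref{general}.1 and \eqref{length}. By \eqref{tdef} we have $\mathsf t(u)\le\max\{\omega(u),1+\Lambda(R)\}$.

(c) By (a) we may assume that (V) fails. Let $N_0$ be as in Proposition \ref{general}.2, and set $N=\omega(u)N_0$. Then $M^N\subseteq u^{N_0}R$, and \eqref{length} even gives $\Lambda(M^N)\le2\omega(u)-2$.
\end{proof}

\begin{corollary}\label{mori}
Let $(R,M)$ be a one-dimensional local Mori domain, and let $u$ be an atom with $M^n\subseteq uR$. Then $\mathsf t(u)\le2n+\delta$ and $\mathsf c(R)\le2n+\delta$.
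\end{corollary}

\begin{proof}
The first bound follows from Theorem \ref{main}(a) and Lemma \ref{omega}. We bound the catenary degree of $a\in R^\bullet$ by induction on $\nu(a)$. If $u\nmid a$, then all factorizations of $a$ have length less than $n$. If $u\mid a$, then every factorization of $a$ is within distance $\mathsf t(u)$ of one containing $u$, and the induction hypothesis applies to $a/u$.
\end{proof}

\section{On the sharpness of the bounds}

In the next proof we make an element $z$ reducible by adjoining $uY$ and $z/(uY)$ for an indeterminate $Y$. This is a variant of a device used by Roitman in \cite{Ro}.

\begin{theorem}\label{sharp}
Let $k$ be a finite or countable field and $n\ge2$. There are a one-dimensional local Mori domain $R$ with residue field $k$, which is not globally tame, and an atom $u\in R$ such that
\[
\omega(u)=n,\qquad\mathsf L(u^{2n-1})=\{2n-1\},\qquad\mathsf L(u^{2n})=\{2,2n\},\qquad \mathsf t(u)\ge 2n.
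\]
If $|k|>2$, then $\mathsf t(u)=\mathsf c(R)=2n$ and $\Lambda(R)=2n-1$.
\end{theorem}

\begin{proof}
\emph{Step 1: Construction.} Let $\theta,X,Y_1,Y_2,\dots$ be indeterminates over $k$, and set $u=X(X-1)$. For $s\in\N_0$ let $F_s=k(Y_1,\dots,Y_s)$, let $T_s$ be the ring of rational functions in $X$ over $F_s(\theta)$ having no pole at $0$ or $1$, and let
\[
B_s=F_s+uT_s=\{f\in T_s\mid f(0)=f(1)\in F_s\}.
\]
Then $B_s$ is local with maximal ideal $uT_s$. Considering orders and leading coefficients at $X=0$ and $X=1$, we see that for $s\ge1$, $j\in\N_0$ and $f_i\in T_{s-1}$ ($i\in\Z$, almost all zero),
\begin{equation}\label{coeff}
\sum_if_iY_s^i\in u^jB_s\iff f_i\in u^jB_{s-1}\text{ for all }i,
\end{equation}
and that the same holds with $T$ in place of $B$. We construct an ascending sequence of rings $R_s$ such that
\begin{enumerate}
\item[(i)] $k[u]+u^{n-1}B_s\subseteq R_s\subseteq k+uT_s$ and $\dim_kR_s/u^{n-1}B_s<\infty$,
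\item[(ii)] $R_s\cap u^jT_s\subseteq u^jB_s$ for all $j\in[0,n-1]$.
\end{enumerate}
The ring $R_0=k[u]+u^{n-1}B_0$ has these properties. If $n=2$, we stop here. Otherwise, given $R_{s-1}$, we choose an element $z_s\in R_{s-1}\cap u^eB_{s-1}^\times$ with $e\in[2,n-1]$, and set
\[
m_i=(uY_s)^i,\quad m_{-i}=\Bigl(\frac{z_s}{uY_s}\Bigr)^i\quad(i\in\N_0),\qquad R_s=\sum_{i\in\Z}R_{s-1}m_i+u^{n-1}B_s .
\]
As $m_1m_{-1}=z_s$, this is a subring of $B_s$. We have $m_i\in u^{e_i}Y_s^iB_{s-1}^\times$ with $e_0=0$ and $e_i\ge|i|$, which gives (i). To prove (ii), let $r=\sum r_im_i+f\in u^jT_s$, where $r_i\in R_{s-1}$ and $f\in u^{n-1}B_s$. By \eqref{coeff}, $r_iu^{e_i}\in u^jT_{s-1}$ for all $i$. Since these elements lie in $R_{s-1}$, they lie in $u^jB_{s-1}$, whence $r\in u^jB_s$.

Let $R\subseteq B\subseteq T$ be the unions of the rings $R_s\subseteq B_s\subseteq T_s$ over all stages of the construction. All these rings are countable. So we can choose the $z_s$ in such a way that every element of $R\cap u^eB^\times$ with $e\in[2,n-1]$ occurs among them.

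The ring $T$ is a principal ideal domain with two maximal ideals and Jacobson radical $uT$, and $u^nT\subseteq u^{n-1}B\subseteq R$. Hence $\widehat R=T$. Let $M=R\cap uT$. Then $R=k+M$, and $(1-x)^{-1}\in1+x+\dots+x^{n-1}+u^nT\subseteq R$ for $x\in M$. So $(R,M)$ is local with residue field $k$. If $a\in R^\bullet$ and $u^j\in aT$, then $M^{j+n}\subseteq aR$. Thus $R$ is strongly primary, and it is not globally tame by Theorem \ref{GRthm}. By (ii),
\begin{equation}\label{layers}
R\cap(u^jT\setminus u^{j+1}T)\subseteq u^jB^\times\qquad\text{for all }j\in[0,n-1].
\end{equation}

\smallskip
\emph{Step 2: Arithmetic.} The elements of $R\cap u^eB^\times$ with $e\in[2,n-1]$ are reducible by construction, and the non-zero elements of $u^nB\subseteq uM$ are reducible as well. The elements of $R\cap uB^\times$ are atoms. So are those of $u^n(T\setminus B)$, since by \eqref{layers} a product of two non-units which lies in $u^nT\setminus u^{n+1}T$ belongs to $u^nB$. Hence the set of atoms is
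\[
(R\cap uB^\times)\cup u^n(T\setminus B).
\]
Since $M\subseteq uB$, we have $M^n\subseteq u^nB\subseteq uR$. The element $u^{n-1}(1+u\theta)\in R$ is a product of $n-1$ atoms. It is not divisible by $u$, because $u^{n-1}\theta\notin R$ by \eqref{layers}. Thus $\omega(u)=n$ by Lemma \ref{omega}.

Suppose that $u^j=va$ with $v=u^n\tau$, $\tau\in T\setminus B$ and $a\in R$. If $a\notin u^nT$, then \eqref{layers} gives $\tau\in B$, which is false. Hence $a\in u^nT$ and $j\ge2n$. If $j=2n$, then $a=u^n\tau^{-1}$ with $\tau^{-1}\in T\setminus B$, so $a$ is an atom. A factorization of $u^j$ into atoms from $uB^\times$ has length $j$. Since $u^{2n}=(u^n\theta)(u^n\theta^{-1})$, the two sets of lengths are as asserted. The last product is $u$-minimal, whence $\mathsf t(u)\ge2n$. Moreover, $\Lambda(R)\ge2n-1$, and $\mathsf c(R)\ge2n$ because factorizations of $u^{2n}$ of different lengths have no atom in common. For $|k|>2$, the reverse inequalities follow from Theorem \ref{main} and Corollary \ref{mori} once we know that $R$ is Mori.

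\smallskip
\emph{Step 3: $R$ is Mori.} Let $\mathfrak a$ be a non-zero ideal of $R$. We have to find a finite set $E\subseteq\mathfrak a$ with $(R\DP E)=(R\DP\mathfrak a)$. Since $T$ has two maximal ideals and a group is not the union of two proper subgroups, some element of $\mathfrak a$ generates $\mathfrak aT$. Dividing by it, we may assume that $\mathfrak a$ is a fractional ideal with $1\in\mathfrak a\subseteq T$. If there is an $x\in\mathfrak a\setminus B$, then \eqref{layers} shows that $(R\DP\{1,x\})\subseteq u^nT\subseteq(R\DP\mathfrak a)$, and we are done.

So let $\mathfrak a\subseteq B$. For $e\in[1,n-1]$ set $M_e=R\cap u^eT\subseteq u^eB$. For finite $E\subseteq\mathfrak a$ and $l\in[0,n-1]$ consider the ideals
\[
I_l(E)=\{r\in R\mid rE\subseteq R+u^lB\},\qquad H_l(E)=\sum_{e=1}^lM_eI_{l-e}(E)\subseteq I_l(E).
\]
We have $I_0(E)=R$, whence $u^{n-1}B\subseteq M_l\subseteq H_l(E)$ for $l\ge1$. We assert that
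\begin{equation}\label{finite}
\dim_kI_l(E)/H_l(E)<\infty\qquad\text{for all }l\in[1,n-1].
\end{equation}
Choose $t$ with $E\subseteq B_t$. By (i) it suffices to show that $I_l(E)\subseteq R_t+H_l(E)$. For $r\in I_l(E)$ there is an $s\ge t$ such that $r\in R_s$ and $rE\subseteq R_s+u^lB_s$. We use induction on $s$, the case $s=t$ being trivial. Let $s>t$, and write $r=\sum r_im_i+f$ as in Step 1. For each $x\in E$ there are $r_i'\in R_{s-1}$ with $\sum(r_ix-r_i')m_i\in u^lB_s$. Hence \eqref{coeff} yields
\[
r_iE\subseteq R_{s-1}+u^{l-e_i}B_{s-1}\qquad\text{for all }i .
\]
Let $i\ne0$. If $e_i\le l$, then $r_im_i\in I_{l-e_i}(E)M_{e_i}$, and otherwise $r_im_i\in M_l$. Therefore $r-r_0\in H_l(E)$, and the induction hypothesis applies to $r_0$. This proves \eqref{finite}.

Now we show by induction on $l$ that there is a finite set $E$ with $1\in E\subseteq\mathfrak a$ such that $I_0(E),\dots,I_l(E)$ do not change when $E$ is enlarged. This is clear for $l=0$. If $E$ has this property for $l-1$, then for every finite $E'$ with $E\subseteq E'\subseteq\mathfrak a$ we have
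\[
H_l(E)=H_l(E')\subseteq I_l(E')\subseteq I_l(E).
\]
By \eqref{finite} we can choose $E'$ with $I_l(E')$ minimal, and this completes the induction. Finally, $I_{n-1}(E)=(R\DP E)$ whenever $1\in E$. So the set obtained for $l=n-1$ satisfies $(R\DP E)=(R\DP\mathfrak a)$.
\end{proof}

We end with two examples showing that neither $\delta$ nor $\gamma(u)$ can be removed from Theorem \ref{main}. The first is a function field analogue of the exceptional behavior of quadratic orders at the prime $2$ found in \cite{BGR}.

\begin{example}\label{two}
There is a one-dimensional local noetherian domain with residue field $\mathbb F_2$ having an atom $u$ with $\omega(u)=2$ and $\mathsf t(u)\ge5$.
\end{example}

\begin{proof}
Let $T\subseteq\mathbb F_2(X)$ be the ring of functions having no pole at $0$ or $1$, and set $u=X(X-1)$, $B=\mathbb F_2+uT$ and $R=\mathbb F_2+uB$. Since $T$ is a finite $R$-module, $R$ is noetherian by the Eakin--Nagata theorem. As in the previous proof, $R$ is one-dimensional and local with $M=uB$ and $M^2\subseteq uR$, and its set of atoms is $uB^\times\cup u^2(T\setminus B)$. Likewise, an atom $u^2\tau$ with $\tau\in T\setminus B$ can divide $u^4$ only if $\tau\in T^\times$. But now $T^\times\subseteq B$, whence $\mathsf L(u^4)=\{4\}$. The assertion follows, because $u^5=(u^2X)(u^2(X-1))$ is a $u$-minimal product.
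\end{proof}

The second example is in the spirit of Nagata's construction \cite{Na} of a one-dimensional local completely integrally closed domain which is not a valuation domain.

\begin{example}\label{cheese}
For every integer $g\ge2$ there is a strongly primary domain having an atom $u$ with $\omega(u)=2$ and $\mathsf t(u)>(g+3)/2$. For $g\ge5$ it does not have property (V), and $\gamma(u)=g$.
\end{example}

\begin{proof}
Let $u$ be an indeterminate and $F$ an algebraic closure of $\Q(u)$. Let $w_F$ be an extension of the $u$-adic valuation to $F$, and $O$ its valuation ring. We enumerate the countable set $O$ and define $a_i$ recursively as the first element outside $D_1\cup\dots\cup D_{i-1}$, where
\[
D_j=\{a\in O\mid w_F(a-a_j)>jg\}.
\]
This is possible because the residue field of $O$ is infinite, and we obtain $O=\bigcup_jD_j$. Let $W$ be the set of Gauss extensions $w_{i,r}$ of $w_F$ to $F(Z)$ given by
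\[
w_{i,r}(Z-a)=\min\{r,w_F(a-a_i)\}\quad(a\in F),\qquad i\in\N,\ r\in\{(i-1)g,\,ig\}.
\]
We have $0\le w_{i,r}(Z-a_j)\le jg$, since $r\le jg$ for $i\le j$ and $a_i\notin D_j$ for $i>j$. Hence, for all $w\in W$, we have $w(Z-a)=w(Z-a_j)$ if $a\in D_j$, and $w(Z-a)=w_F(a)$ if $a\notin O$. Thus for every $f\in F(Z)^\times$ there are a constant $c$ and integers $n_j$, almost all zero, such that
\[
w(f)=c+\sum_jn_jw(Z-a_j)\qquad\text{for all }w\in W .
\]
If $i$ is maximal with $n_i\ne0$, then the values of $f$ at the two valuations $w_{i,r}$ differ by $|n_i|g$. So the function $w\mapsto w(f)$ is bounded, and it is either constant or takes two values at distance at least $g$.

Let $T=\{f\mid w(f)\ge0\text{ for all }w\in W\}$ and $R=\Q+uT$. Then $R$ is local with maximal ideal $M=uT$, we have $M^2\subseteq uR$, and $\widehat R=T$. By the boundedness just proved, $R$ is strongly primary. The elements $u$, $x=u(Z-a_1)$ and $y=u^{g+1}/(Z-a_1)$ lie in $M$, and each takes the value $1$ on $W$, so they are atoms. The values of $x$ and $y$ are not constant, whence $xy=u^{g+2}$ is a $u$-minimal product and $\omega(u)=2$.

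An atom occurring in a factorization of $u^{g+1}$ has all its values between $1$ and $g$. Hence its value is constant, and this constant is less than $2$, since otherwise the atom would lie in $uM$. Therefore $\min\mathsf L(u^{g+1})>(g+1)/2$ and $\mathsf t(u)>(g+3)/2$. For $g\ge5$, property (V) fails by Theorem \ref{main}(a). The divisors of $u^{g-1}$ in $T$ have constant value, so they are pairwise comparable, whereas the divisors $u$ and $Z-a_1$ of $u^g$ are not. Thus $\gamma(u)=g$.
\end{proof}

\begin{remark}
For Mori domains with residue field $\mathbb F_2$ and $\omega(u)=n\ge2$, our results place the largest possible value of $\mathsf t(u)$ in $[\max\{2n,5\},2n+2]$, but they do not determine it. The domains in Theorem \ref{sharp} are not noetherian, and we do not know whether the factor $2$ is asymptotically optimal for noetherian domains.
\end{remark}

\end{document}
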